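# The reduced fibre theorem with finite étale base change, over arbitrary Banach rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducros proved that a flat morphism of affinoid spaces with geometrically reduced fibres has a well-behaved reduction after a quasi-étale covering of the base, together with a radicial one over trivially valued fields. We show that one finite cover, followed by a covering by rational domains, suffices. This cover can always be taken finite étale exactly when the ground field is non-trivially valued of positive residue characteristic. We obtain flat integral models rather than only flat reductions, and deduce a graded formal reduced fibre theorem, as Ducros asked. The construction works over any non-archimedean Banach ring.

## 1. Results

### 1.1. What was known

Fix a divisible subgroup $\Gamma\subset\mathbf R_{>0}$. "Graded" means $\Gamma$-graded unless stated otherwise. We write $|\cdot|_{\rm sp}$ for the spectral seminorm and
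$$\widetilde A=\bigoplus_{t\in\Gamma}\{|f|_{\rm sp}\le t\}/\{|f|_{\rm sp}<t\}$$
for Temkin's reduction. Call a ring map $S\to R$ of finite presentation **neat** if:

- **(N1)** it is flat with geometrically reduced fibres;
- **(N2)** the irreducible components of its fibres are geometrically irreducible;
- **(N3)** $\operatorname{Spec}R$ is a finite union of quasi-compact opens $\Omega_j$, each meeting each fibre in the empty set or in a connected component.

Neatness is stable under base change. For graded rings it is equivalent to its analogue with homogeneous primes (Lemma 2.1).

Let $k$ be a complete non-archimedean field with $\Gamma|k^\times|\neq\{1\}$. Let $Y=\mathcal M(B)\to X=\mathcal M(A)$ be a morphism of $\Gamma$-strict $k$-affinoid spaces, flat in the sense of [Du2] and with geometrically reduced fibres. A presentation $B=A\{T/r\}/(b_1,\dots,b_m)$ with radii in $\Gamma$ is **sympathetic** [Du, 3.2] if:

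- each $b_i$ has the same norm $\rho_i\in\Gamma$ over every $x\in X$;
- every $f\in(b)\mathcal H(x)\{T/r\}$ can be written $\sum u_ib_i$ with $\|u_i\|\rho_i\le\|f\|$;
- $\widetilde A\to\widetilde A[T]/(\widetilde b)$ is neat.

Two theorems are known in this setting.

- **Bosch, Lütkebohmert and Raynaud** [BLR, Theorem 2.1] treat $\Gamma=\{1\}$ and equidimensional fibres. After a quasi-étale covering of $X$, they obtain a flat formal model with geometrically reduced fibres.
- **Ducros** [Du, Théorème 3.5] treats every $\Gamma$, without equidimensionality. He obtains sympathetic presentations after a quasi-étale covering, followed by finite flat radicial maps if $k$ is trivially valued. He asks whether a formal version exists for general $\Gamma$.

For schemes, see also Temkin [Te2, Theorem 3.5.5]. I know of no later strengthening of Ducros's theorem. The closest recent works concern flattening [FF] and the existence of formal models of non-noetherian adic spaces [Di].

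### 1.2. What is new

**Theorem 1.** *Let $Y\to X$ be as above.*

1. *There are a finite flat surjection $X'\to X$ and a finite covering of $X'$ by $\Gamma$-strict rational domains $U$ such that each $Y_U\to U$ has a sympathetic presentation. Moreover $\widetilde{Y_U}\to\widetilde U$ is itself neat, and*
$$\widetilde{Y\times_XZ}=\widetilde{Y_U}\times_{\widetilde U}\widetilde Z$$
*for every $Z\to U$ with $Z$ affinoid and $\Gamma$-strict over a complete extension of $k$.*
2. *If $k$ is non-trivially valued of positive residue characteristic, $X'\to X$ can be taken **finite étale and Galois**.*
3. *For every other $k$, there is a $Y\to X$ for which no finite étale $X'$ works, even if (N2) and (N3) are dropped.*

The existence statements come from a theorem with no ground field and no noetherian, reducedness or sheafiness assumption on the base.

Banach rings are commutative, with a submultiplicative ultrametric norm and $\|1\|\le1$. Fix a divisible group $\Delta\ne\{1\}$ with $\Gamma\subset\Delta\subset\mathbf R_{>0}$.

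**Families.** A *family* over a Banach ring $A$ is an algebra $B=A\{T/r\}/\overline{(a_1,\dots,a_n)}$ with finitely many variables and radii in $\Gamma$. For a bounded map $A\to D$, the same equations define $B_D$.

The family has *geometrically reduced fibres* if $B_K$ is reduced for every bounded map from $A$ to a complete valued field $K$. It is *flat* if, for every $x\in\mathcal M(A)$, the module of linear relations among the $a_i$ in $\mathcal H(x)\{T/r\}$ is generated by relations coming from $A\{T/r\}$.

Flat morphisms of affinoid spaces give flat families (Lemma 6.1). So do polynomials $a_i$ with $A[T]/(a)$ flat over $A$, and sequences that are regular on every fibre.

**Rational coverings.** A *datum* is a finite list $(f_i,\gamma_i)_{0\le i\le n}$ with $f_i\in A$, $f_0\in A^\times$ and $\gamma_i\in\Delta$. Its $j$-th *piece* is the domain where $\gamma_i|f_i|\le\gamma_j|f_j|$ for all $i$. The ring of this piece is obtained by adjoining variables $Z_i$ of radii $\gamma_j/\gamma_i$ and dividing by $\overline{(f_jZ_i-f_i)_i}$, with the quotient norm. In this ring $f_j$ is a unit and $\|f_i/f_j\|\le\gamma_j/\gamma_i$.

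A *rational covering* is given by finitely many data. Its pieces are obtained by choosing one index in each datum and adjoining all the corresponding variables and equations.

**Good presentations.** For a Banach ring $D$ and $0<\varepsilon<1$, put
$$\operatorname{gr}^\varepsilon D=\bigoplus_{t\in\Gamma}D_{\le t}/D_{\le\varepsilon t}.$$
Then $\operatorname{gr}^\varepsilon(D\{T/r\})=(\operatorname{gr}^\varepsilon D)[T]$, with $\deg T_i=r_i$.

A presentation $B\simeq A\{T/r\}/(b_1,\dots,b_m)$, with radii $r_i$ and weights $\rho_i$ in $\Gamma$, is **good** if the following hold for every contractive map $A\to D\neq0$.

- **(G1)** In $D\{T/r\}$ one has $\|b_i\|=\rho_i$, and every $f\in(b)$ can be written $\sum u_ib_i$ with $\|u_i\|\rho_i\le\|f\|$. In particular $(b)$ is closed.
- **(G2)** The map $\operatorname{gr}^\varepsilon D\to(\operatorname{gr}^\varepsilon D)[T]/(b)$ is neat for **every** $\varepsilon\in(0,1)$.

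Goodness is stable under contractive base change. Over an affinoid algebra, good implies sympathetic: take $D=\mathcal H(x)$ in (G1), and base change (G2) along $\operatorname{gr}^\varepsilon A\to\widetilde A$.

**Theorem 2.** *Let $A$ be any Banach ring and $B$ a flat family over $A$ with geometrically reduced fibres.*

1. *There are a finite free $A$-algebra $A'$ of positive rank and a rational covering of $\mathcal M(A')$ such that $B$ has a good presentation over every piece.*
2. *If $A$ has a topologically nilpotent unit and some prime $p$ is topologically nilpotent (possibly zero) in $A$, then $A'$ can be taken finite étale and Galois.*
3. *Fix $x_0\in\mathcal M(A)$, and require good presentations only over the pieces meeting the fibre over $x_0$. If $\mathcal H(x_0)$ is non-trivially valued or of characteristic $0$, then $A'$ can be taken étale over $x_0$. If $A$ has characteristic $p$, one can take $A'=A_1\otimes_AA_2$, where both factors are finite free, $A_1$ is étale over $x_0$, and $A_2$ is generated by $p$-power roots of elements of $A$.*

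*Finitely many families can be treated simultaneously.*

Part (2) applies to every Banach $\mathbf Q_p$-algebra and every perfectoid Tate ring. Part (3) contains Ducros's theorem in all cases (§6.1). The formal reduced fibre theorem for arbitrary $\Gamma$ is Theorem 3 in §6.3.

**Method.** The choice of coordinates in Step 1 of §4 follows Ducros. His dimension-theoretic argument is replaced by lifting the relations among the equations. This gives integral flatness and removes the finiteness hypotheses on the base. The finite étale covers come from a perturbation by $p$-th powers, in the tradition of [Ke1] and [Ac].

## 2. Preliminaries

We use the following facts from [Be1, Chapter 1]. The space $\mathcal M(A)$ is compact, an element vanishing nowhere on it is a unit, and $|f|_{\rm sp}=\max_x|f(x)|$. Ground field extension is flat on affinoid algebras [Be2, Lemma 2.1.2].

A surjection $K\{T/r\}\to C$ is *distinguished* if every $c\in C$ has a preimage of norm $|c|_{\rm sp}$. A *graded valuation ring* of a graded field is a graded subring containing each nonzero homogeneous element or its inverse. We quote five results, in which $K$ is a complete valued field.

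- **(F1)** [Du, 2.4], after Gruson. Every ideal of $K\{T/r\}$ has finitely many nonzero generators $c_j$ such that each of its elements $f$ can be written $\sum u_jc_j$ with $\|u_j\|\|c_j\|\le\|f\|$.
- **(F2)** [Du, 2.28], after Grauert and Remmert. If $K$ is algebraically closed, every reduced $\Gamma$-strict $K$-affinoid algebra is the target of a distinguished surjection with radii in $\Gamma$. (The case $\Gamma|K^\times|=\{1\}$, excluded in [Du], is immediate because all norms are trivial.)
- **(F3)** [Te1, Proposition 3.1(iii)]. A finite map of affinoid algebras induces a finite map of $\mathbf R_{>0}$-graded reductions. It therefore induces an integral map of $\Gamma$-graded reductions.
- **(F4)** [Du, 1.18 and 1.26], after Temkin. Let $\mathcal O$ be a graded valuation ring of an algebraically closed graded field $F$. Let $R_1$ be a finitely generated torsion-free graded $\mathcal O$-algebra with $R_1\otimes F$ reduced. Its integral closure in $R_1\otimes F$ is flat and finitely presented over $\mathcal O$, with geometrically reduced graded fibres.
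- **(F5)** [Du, 1.27]. Over a graded valuation ring of finite height, a flat finitely presented graded algebra with reduced graded fibres satisfies the graded form of (N3).

Say *graded-neat* for (N1)–(N3) read with homogeneous primes and graded residue fields.

**Lemma 2.1.** *A finitely presented map of graded rings $S\to R$ is neat if and only if it is graded-neat.*

*Proof.* Suppose it is graded-neat. So is the base change $S[\Gamma]\to R[\Gamma]$, where $[\gamma]$ has degree $\gamma$. These rings have units in every degree, so their graded modules and homogeneous primes correspond to the modules and primes of their degree-one parts. The map $s\mapsto s[\deg s]^{-1}$ identifies the ungraded rings $S$ and $R$ with those parts. Hence $S\to R$ is neat.

Conversely, suppose it is neat. Since $\Gamma$ is totally ordered, graded fields are domains and minimal primes of graded rings are homogeneous. Let $S\to F$ be a graded map to a graded field, and put $N=R\otimes_SF$.

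Graded $F$-modules are free. Therefore $N$ embeds in $N\otimes_F\operatorname{Frac}F$, the two rings have the same minimal primes, and two of these primes are comaximal in one ring exactly when they are in the other. So reducedness, irreducible components and connected components of graded fibres can be read off from ordinary fibres, also after extension of scalars. For (N3), intersect the $\Omega_j$ with the homogeneous spectrum. ∎

**Lemma 2.2.** *Let $\mathcal O\subset F$ be as in (F4). Let $R=\mathcal O[T]/(\beta_1,\dots,\beta_m)$, with the $\beta_i$ homogeneous, be flat with geometrically reduced graded fibres. There is a finitely generated graded subring $\Lambda\subset\mathcal O$, containing the coefficients of the $\beta_i$, such that $\Lambda\to\Lambda[T]/(\beta)$ is neat.*

*Proof.* Let $F_0\subset F$ be the algebraic closure of the graded subfield generated by the coefficients. Then $\mathcal O_0=\mathcal O\cap F_0$ has finite height and $\mathcal O$ is faithfully flat over it. So $\mathcal O_0[T]/(\beta)$ satisfies graded (N1). It satisfies graded (N2) because the graded residue fields of $\mathcal O_0$ are algebraically closed [Du, 1.5], and graded (N3) by (F5). By base change and Lemma 2.1, $\mathcal O\to R$ is neat.

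Write $\mathcal O$ as the filtered union of its finitely generated graded subrings $\Lambda$. Flatness holds for large $\Lambda$ by [EGA, 11.2.6]. Suppose a condition on fibres is constructible on the base, insensitive to field extension, and true over all of $\operatorname{Spec}\mathcal O$. Then it is true over all of $\operatorname{Spec}\Lambda$ for large $\Lambda$ [EGA, 8.3.4].

By [EGA, 9.7.7] and Chevalley's theorem, this applies to geometric reducedness. After descending the $\Omega_j$, it also applies to (N3) in the following form: their traces cover the fibre, each trace is empty or geometrically connected, and any two are equal or disjoint.

For (N2), let $s\in\operatorname{Spec}\mathcal O$. Choose finitely presented closed subschemes of $\operatorname{Spec}R$ whose fibres at $s$ are the irreducible components. The condition that they cover the fibre and have geometrically irreducible traces is constructible and holds at $s$. The constructible topology is compact, so finitely many such conditions cover $\operatorname{Spec}\mathcal O$. Their disjunction implies (N2) and descends to some $\Lambda$. ∎

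## 3. Good presentations

Write $\operatorname{Gr}^\varepsilon D$ for the analogue of $\operatorname{gr}^\varepsilon D$ with all degrees $t>0$. Put
$$\mathcal R(D)=\bigoplus_{t>0}D_{\le t}[t]\subset D[\mathbf R_{>0}],\qquad\tau_\varepsilon=[\varepsilon^{-1}].$$
Then $\mathcal R(D)/\tau_\varepsilon=\operatorname{Gr}^\varepsilon D$. These Rees algebras and thick reductions also appear in [GM, Remark 3.3.2].

Given a presentation, let $F_t\subset B_D$ be the image of $D\{T/r\}_{\le t}$, and put $\mathcal R'=\bigoplus_tF_t[t]$. If (G1) holds, then $\mathcal R'=\mathcal R(D\{T/r\})/(b_i[\rho_i])_i$, so
$$\mathcal R'/\tau_\varepsilon=(\operatorname{Gr}^\varepsilon D)[T]/(b).\tag{1}$$
We norm rows $u=(u_1,\dots,u_m)$ by $\|u\|=\max_i\|u_i\|\rho_i$, and write $ub=\sum u_ib_i$.

**Proposition 3.1.** *Let $\Lambda$ be a graded ring. Let $\beta_i\in\Lambda[T]$ be homogeneous of degrees $\rho_i$, each with a coefficient equal to $1$, such that $\Lambda\to\Lambda[T]/(\beta)$ is neat. Let $\sigma_1,\dots,\sigma_\ell$ be homogeneous generators, of degrees $t_j$, of the relations among the $\beta_i$.*

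*Let $b_i\in A\{T/r\}$ satisfy $\|b_i\|\le\rho_i$, and let $s_j$ be rows with $s_jb=0$ and $\|s_j\|\le t_j$. Suppose that, for one $\varepsilon$, a graded map $\Lambda\to\operatorname{gr}^\varepsilon A$ sends $\beta_i$ and $\sigma_j$ to the classes of $b_i$ and $s_j$. Then $A\{T/r\}/(b)$ is a good presentation.*

*Proof.* Let $A\to D\ne0$ be contractive. If $\|b_i\|<\rho_i$ over $D$, every coefficient of its class is nilpotent. One of them is $1$, so $\|b_i\|=\rho_i$.

The complex
$$\Lambda[T]^\ell\xrightarrow{\sigma}\Lambda[T]^m\xrightarrow{\beta}\Lambda[T]$$
is exact in the middle and has $\Lambda$-flat cokernel. It therefore stays exact after tensoring with $\operatorname{Gr}^\varepsilon D$. In degree $t$ this says: if $\|u\|\le t$ and $\|ub\|\le\varepsilon t$, then subtracting a combination of the $s_j$ from $u$ gives a row $u'$ with $u'b=ub$ and $\|u'\|\le\varepsilon t$.

Let $f=ub\ne0$, and choose $N$ with $\|u\|\le\varepsilon^{-N}\|f\|$. Apply this statement successively with $t=\varepsilon^{-N}\|f\|,\dots,\varepsilon^{-1}\|f\|$. The result is a row of norm at most $\|f\|$, which proves (G1).

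By (1), $\mathcal R'/\tau_\varepsilon$ is flat over $\mathcal R(D)/\tau_\varepsilon$. The element $\tau_\varepsilon$ is a nonzerodivisor in both $\mathcal R(D)$ and $\mathcal R'$. By the local flatness criterion [Ma, Theorem 22.3], flatness holds modulo every $\tau_\varepsilon^n=\tau_{\varepsilon^n}$. By base change it holds modulo $\tau_\eta$ for every $\eta\in(0,1)$.

The subring $\operatorname{gr}^\eta D$ is a direct summand of $\operatorname{Gr}^\eta D$ as a module, so flatness descends to it [St, Tag 08XD]. The other conditions in (G2) hold at level $\varepsilon$ by base change from $\Lambda$. They do not depend on the level, because the rings $\operatorname{gr}^\eta D$ differ by nilpotent ideals. ∎

The next result adapts the principle that reduced fibres force normality; compare [Te2, Proposition 3.5.2].

**Proposition 3.2.** *Suppose $B$ has a good presentation over $A$. Let $A\to D$ be bounded, with the norm of $D$ power-multiplicative. Then the quotient norm of $B_D$ is its spectral norm. If $D$ is moreover affinoid over a field, then*
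$$\operatorname{gr}^\varepsilon B_D=(\operatorname{gr}^\varepsilon D)[T]/(b),\qquad\widetilde{B_D}=\widetilde D[T]/(\widetilde b).$$

*Proof.* The map $A\to D$ is automatically contractive. We claim that
$$f^N+c_1f^{N-1}+\dots+c_N=0\ \text{ with }c_i\in F_{t^i}\quad\Longrightarrow\quad f\in F_t.\tag{2}$$
Choose $\eta<1$ with $f\in F_{t/\eta}$. Put $\tau=\tau_\eta$ and $h=f[t/\eta]\in\mathcal R'$. Then
$$h^N+\sum_i c_i[t^i]\,\tau^ih^{N-i}=0,$$
and we must show that $h\in\tau\mathcal R'$.

The ring $\mathcal R(D)$ is integrally closed in $\mathcal R(D)[1/\tau]=D[\mathbf R_{>0}]$. Indeed, it is the intersection of the unit balls of the multiplicative seminorms $\sum d_t[t]\mapsto\max_t|d_t(x)|/t$, for $x\in\mathcal M(D)$.

By (1) and (G2), $\mathcal R(D)/\tau^N\to\mathcal R'/\tau^N$ is neat. Its smooth locus is schematically dense in every fibre, hence schematically dense after every base change [EGA, 11.10.10]. So it suffices to show that $h$ vanishes modulo $\tau$ on the smooth locus.

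That locus is covered by opens $\operatorname{Spec}(S/\tau^N)$ with $S$ smooth over $\mathcal R(D)$ [EGA, 18.1.1]. Lift $h$ and the $c_i[t^i]$ to $S$. The displayed equation holds up to a multiple of $\tau^N$, which we absorb into the last coefficient. Thus the lift of $h$, divided by $\tau$, is integral over $S$. Integral closure commutes with smooth base change [St, Tag 03GG], so it lies in $S$. This proves (2).

If $|f|_{\rm sp}<t$, then $f^N\in F_{t^N}$ for some $N$, so $f\in F_t$. This is the first assertion.

Now let $D$ be affinoid and $|f|_{\rm sp}\le t$. By (F3), there are $c_i\in F_{t^i}$ such that $f^N+\sum c_if^{N-i}$ has spectral norm less than $t^N$, hence lies in $F_{t^N}$. By (2), $f\in F_t$. So $\mathcal R'=\mathcal R(B_D)$, and (1) gives the first formula. The colimit as $\varepsilon\to1$ gives the second. ∎

## 4. The local theorem

Let $(A_\lambda)$ be a filtered system of Banach $A$-algebras with contractive maps, and let $A_\infty$ be its uncompleted colimit. Let $K$ be a complete algebraically closed valued field, with a map $A_\infty\to K$ that is contractive on each $A_\lambda$. Assume:

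- **(L1)** The image of $A_\infty$ is dense in $K$, and $\inf_\lambda\|f\|_\lambda=|f|_K$ for all $f\in A_\infty$.
- **(L2)** The subring $\mathcal O\subset\widetilde K$ whose degree-$t$ part consists of the classes of elements with $\|f\|_\lambda\le t$ for some $\lambda$ is a graded valuation ring of $\widetilde K$.

**Proposition 4.1.** *Every flat family $B$ over $A$ with $B_K$ reduced has a good presentation over some $A_\lambda$.*

*Proof.* Put $P_\lambda=A_\lambda\{T/r\}$, $P_\infty=\varinjlim P_\lambda$, $P_K=K\{T/r\}$ and $C=B_K$.

The tail of a series stays small under contractive maps, so (L1) also holds for $P_\infty\to P_K$. This has two consequences.

**(i)** If $f\in P_\infty$ has $\|f\|_K\le t\in\Gamma$ and its class in degree $t$ lies in $\mathcal O[T]$, then $\|f\|_\lambda\le t$ for large $\lambda$. To see this, subtract a polynomial with the same class and norm at most $t$ over some $A_\lambda$, and apply (L1) to the difference.

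**(ii)** We have $\mathcal O=\varinjlim_{\lambda,\ \varepsilon\to1}\operatorname{gr}^\varepsilon A_\lambda$.

Say that a column $a$ with entries in $P_\infty$ has *dense relations* if its relations over $P_\infty$ have dense image in its relations over $P_K$. The closure of this image is always a $P_K$-submodule. The given equations $a$ have dense relations, by flatness of the family and flatness of ground field extension.

**Step 1: new coordinates.** By (F2), there is a distinguished surjection $\pi:K\{W/w\}\to C$. So $\widetilde C$ is a finitely generated reduced algebra over the algebraically closed graded field $\widetilde K$. It is integral over $\widetilde K[T]$ by (F3).

After multiplication by nonzero homogeneous elements of $\mathcal O$, its generators become integral over $\mathcal O[T]$. Let $R$ be the integral closure of the image of $\mathcal O[T]$ in $\widetilde C$. By (F4), $R$ is flat and finitely presented over $\mathcal O$ with geometrically reduced graded fibres, and $R\otimes\widetilde K=\widetilde C$.

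By density, choose $g_1,\dots,g_q\in P_\infty$ whose images in $C$ have spectral norms $z_j\in\Gamma$ and whose classes generate $R$ over $\mathcal O$. Adjoin variables $Z_j$ of radii $z_j$, and the equations $Z_j-g_j$. We check three things.

*(a) For large $\lambda$, the new equations still present $B_{A_\lambda}$.*

Fix $g=g_j$ and $z=z_j$. Lift a homogeneous integral equation for the class of $g$ to a polynomial
$$H(Z)=Z^N+\sum_{i\geq1} c_iZ^{N-i},\qquad c_i\in P_\lambda,\quad\|c_i\|_\lambda\le z^i.$$
Then $|H(g)|_{\rm sp}<z^N$ in $C$. Replacing $H$ by a power, we may assume that the quotient norm of $H(g)$ in $C$ is less than $z^N$. By density and (L1), there is a row $u$ over $P_\infty$ with $\|H(g)-ua\|_\lambda<z^N$ for large $\lambda$.

Absorb this error into $c_N$. Then $H(g)=0$ in $B_{A_\lambda}$, so $\|g^n\|/z^n$ is bounded there. Hence the substitution $Z_j\mapsto g_j$ is bounded. It is inverse to the natural map from $B_{A_\lambda}$ to the newly presented algebra.

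*(b) The new equations have dense relations.*

Consider a relation $ua+\sum v_j(Z_j-g_j)=0$ over $K$. Translation by $(g_j)$ is an automorphism of $C\{Z/z\}$, so the $Z_j-g_j$ form a regular sequence there. After subtracting Koszul relations, we may assume that all $v_j$ lie in $(a)$. After subtracting multiples of the trivial relations between $a_i$ and $Z_j-g_j$, we may assume $v=0$.

The Koszul and trivial relations are defined over $A_\infty$. In what remains, each coefficient of $u=\sum u_\nu Z^\nu$ is a relation among the $a_i$ over $P_K$. Truncate the sum and approximate its coefficients.

*(c) The new surjection $\psi:K\{T/r,Z/z\}\to C$ is distinguished.*

It is surjective on reductions. So there are $p_i$ with $\|p_i\|\le w_i$ and $|\psi(p_i)-\pi(W_i)|_{\rm sp}<w_i$. Write this difference as $\pi(e_i)$ with $\|e_i\|<w_i$. The substitution $\alpha:W_i\mapsto W_i+e_i$ is an isometric automorphism, so $\pi\alpha$ is distinguished. Since $\pi\alpha$ is the contractive map $W_i\mapsto p_i$ followed by $\psi$, the map $\psi$ is distinguished.

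Rename the enlarged lists of variables and equations $T$ and $a$. Now $a$ has dense relations, $P_K\to C$ is distinguished, and $\mathcal O[T]\to R$ is surjective.

**Step 2: new equations.** Let $I=(a)P_K$, and let $\widetilde I\subset\widetilde K[T]$ be the graded ideal of classes of its elements. Since $P_K\to C$ is distinguished, $\widetilde I$ is the kernel of $\widetilde K[T]\to\widetilde C$. Thus
$$R=\mathcal O[T]/J,\qquad J=\widetilde I\cap\mathcal O[T].$$

Choose nonzero homogeneous generators $\beta_1,\dots,\beta_m$ of $J$. Dividing each by a coefficient that divides the others, we may assume that each has a coefficient equal to $1$. Let $\rho_i=\deg\beta_i$. The $\beta_i$ generate $\widetilde I$ over $\widetilde K[T]$.

By density, choose $b_i\in(a)P_\infty$ with $\|b_i\|_K=\rho_i$ and class $\beta_i$. By (i), $\|b_i\|_\lambda\le\rho_i$ for large $\lambda$. We claim that
$$\text{every }f\in I\text{ equals }ub\text{ for a row }u\text{ over }P_K\text{ with }\|u\|\le\|f\|.\tag{3}$$

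Take generators $c_j$ of $I$ as in (F1), rescaled to have norms in $\Gamma$. Their classes lie in $(\beta)$. So $c_j=u_jb+c_j'$ with $\|u_j\|\le\|c_j\|$ and $\|c_j'\|\le\theta\|c_j\|$, for a single $\theta<1$. Every $f\in I$ is therefore $ub+f'$ with $\|u\|\le\|f\|$, $f'\in I$ and $\|f'\|\le\theta\|f\|$. Iterating proves (3).

**Step 3: the $b_i$ generate $(a)P_\infty$ and have dense relations.** Write $b=Va$ with $V$ a matrix over $P_\infty$. By (3), $a=U_0b$ with $U_0$ a matrix over $P_K$. The rows of $1-U_0V$ are relations of $a$ over $P_K$.

Approximate $U_0$ and $1-U_0V$ by matrices $U$ and $E$ over $P_\infty$ with $Ea=0$, so closely that all entries of $1-UV-E$ have norm less than $1$ over $K$. By (L1) the same holds over some $A_\lambda$, so $UV+E$ is invertible. Since $(UV+E)a=Ub$, we obtain $a=U'b$ with $U'$ over $P_\infty$. Hence $(a)=(b)$ in $P_\lambda$ for large $\lambda$.

Now suppose $ub=0$ over $P_K$. Choose rows $u'$ and $v$ over $P_\infty$, close to $u$ and $uV$ respectively, with $va=0$. Then
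$$u'-(u'V-v)U'$$
is a relation of $b$ over $P_\infty$, and it is as close to $u$ as we like.

**Step 4: lifting the relations.** Take $\Lambda\subset\mathcal O$ as in Lemma 2.2. It is noetherian, so the relations among the $\beta_i$ over $\Lambda[T]$ have finitely many homogeneous generators $\sigma_j$, of degrees $t_j$.

Lift $\sigma_j$ to a row $s_j'$ over $P_K$ of norm at most $t_j$. Then $\|s_j'b\|<t_j$. By (3), we can correct $s_j'$ by a row of norm less than $t_j$ so that $s_j'b=0$. By Step 3, there is a relation $s_j$ over $P_\infty$ with the same class $\sigma_j$. By (i), $\|s_j\|_\lambda\le t_j$ for large $\lambda$.

The ring $\Lambda$ is finitely presented. By (ii), its inclusion in $\mathcal O$ lifts to a graded map $\Lambda\to\operatorname{gr}^\varepsilon A_\lambda$. The images of $\beta_i$ and $\sigma_j$ agree with the classes of $b_i$ and $s_j$ in the colimit, so they agree after increasing $\lambda$ and $\varepsilon$. Proposition 3.1 now applies. ∎

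## 5. Proof of Theorem 2

We may assume $A\neq0$. The first lemma says that, in case (2), every monic polynomial has approximate roots in finite étale covers, however ramified the polynomial itself is.

**Lemma 5.1.** *Assume the hypotheses of Theorem 2(2). Let $G\in A[t]$ be monic of degree $d\ge1$, and let $\delta>0$. There are an integer $q$ and a nonconstant monic $Q\in A[t]$ with invertible discriminant such that $|G(\theta^q)|\le\delta$ for every root $\theta$ of $Q$ over every point of $\mathcal M(A)$.*

*Proof.* Let $M\ge1$ bound the norms of the coefficients of $G$. Choose a unit $e$ with $\|e\|\le\min(1,\delta/M)$. Then choose $q=p^n\ge2$ with $\|q\|M^{d+1}\|e^{-1}\|<1$. Put
$$Q(t)=G(t^q)-et.$$
Let $\theta$ be a root of $Q$ in an algebraic closure of $\mathcal H(x)$, and put $u=\theta^q$.

If $|u|>M$, then $|G(u)|=|u|^d>|\theta|\ge|e\theta|$, which is impossible. So $|\theta^i|\le M$ for $0\le i\le q$, and $|G(u)|=|e\theta|\le\delta$. Moreover
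$$|q\theta^{q-1}G'(u)|\le\|q\|M^{d+1}<|e(x)|,$$
so $Q'(\theta)\ne0$. The discriminant of $Q$ vanishes nowhere on $\mathcal M(A)$, hence is a unit. ∎

For each part of Theorem 2, choose a closed set $\Sigma\subset\mathcal M(A)$ and a set $\mathcal Q$ of nonconstant monic polynomials over $A$:

1. $\Sigma=\mathcal M(A)$, and $\mathcal Q$ consists of all of them.
2. $\Sigma=\mathcal M(A)$, and $\mathcal Q$ consists of those with invertible discriminant.
3. $\Sigma=\{x_0\}$, and $\mathcal Q$ consists of those whose discriminant is nonzero at $x_0$. For the assertion in characteristic $p$, add all $t^{p^n}-f$ with $f\in A$.

Let $A_Q$ be the universal splitting algebra of $Q\in\mathcal Q$. It is free of rank $(\deg Q)!$, with a basis containing $1$. It is a torsor under the symmetric group when the discriminant is invertible.

Give the basis element $1$ weight $1$. Give the other basis elements a common weight that is at least $1$ and bounds the norms of the structure constants. The weighted maximum norm is then submultiplicative.

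For finite $E\subset\mathcal Q$, norm $A_E=\bigotimes_{Q\in E}A_Q$ by the product weights. The transition maps are isometric. Put $\bar A=\bigcup_EA_E$. Each $A_E$ has the form required of $A'$ in the relevant part of the theorem.

**Lemma 5.2.** *Let $x$ be a multiplicative seminorm on $\bar A$ lying over a point of $\Sigma$. The completion $K$ of $\operatorname{Frac}(\bar A/\ker x)$ is algebraically closed.*

*Proof.* Let $\kappa\subset K$ be the fraction field of the image of $A$. Its algebraic closure $L$ in $K$ is dense in $K$.

After clearing denominators, every finite Galois extension of $\kappa$ has a primitive element whose minimal polynomial lifts to a monic $G\in A[t]$. In cases (1) and (3), $G\in\mathcal Q$, so $G$ has a root in $K$. In case (2), Lemma 5.1 gives $\inf_{u\in K}|G(u)|=0$. Some root of $G$ is then a limit of elements of $K$, so it lies in $K$. Thus $L$ is separably closed.

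The completion of a non-trivially valued separably closed field is algebraically closed. If $\kappa$ is trivially valued, we are in case (1) or (3) and $K=L$. Then $L$ is perfect, since it has characteristic $0$ or contains the perfect closure of $\kappa$. ∎

We finish by compactness. The argument is a direct form of the quasi-compactness of reified adic spectra [Ke2].

Consider the directed set of pairs $\lambda=(E,\mathcal C)$, where $\mathcal C$ is a finite set of data in $A_E$. Call a piece at level $\lambda$ *bad* if it meets the preimage of $\Sigma$ and one of the given families has no good presentation over it. We must find a level with no bad piece.

For $\lambda\le\mu$, a piece at level $\mu$ determines one at level $\lambda$, with a contractive map between their rings. Bad pieces determine bad pieces.

Suppose every level has a bad piece. A cofiltered limit of nonempty finite sets is nonempty, so there is a compatible system of bad pieces. Call their rings $A_\lambda$. By compactness there is a compatible system $x$ of points of the $\mathcal M(A_\lambda)$ lying over $\Sigma$.

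Fractions $f/g$, with $f,g\in A_E$ and $g$ invertible in $A_\lambda$, are dense in $A_\lambda$. So $x$ defines a map from $A_\infty$ to the algebraically closed field $K$ of Lemma 5.2. We check (L1) and (L2).

Let $f,g\in\bar A$ with $g(x)\ne0$, and let $\gamma\in\Delta$. Choose $\gamma_0\in\Delta$ with $\gamma_0<\gamma|g(x)|$, and consider the datum
$$\big((1,\gamma_0),\ (f,1),\ (g,\gamma)\big).$$
The piece chosen by our system contains $x$, so it is not the $0$-th. Hence, for large $\lambda$, one of the following holds:

- $g$ is invertible in $A_\lambda$ and $\|f/g\|_\lambda\le\gamma$;
- $f$ is invertible in $A_\lambda$ and $\|g/f\|_\lambda\le\gamma^{-1}$.

The second case forces $|f(x)|\ge\gamma|g(x)|$. Taking $f=0$ shows that $g$ is invertible in $A_\infty$, so $A_\infty$ has dense image in $K$.

Since $\Delta$ is dense in $\mathbf R_{>0}$, we can let $\gamma$ decrease to $|(f/g)(x)|$. This gives $\inf_\lambda\|f/g\|_\lambda=|(f/g)(x)|$. By density of fractions, (L1) follows.

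Finally, a nonzero element of $\widetilde K$ of degree $\gamma$ is the class of some $f/g$. The alternative above puts it or its inverse in $\mathcal O$, which is (L2).

By Proposition 4.1, all the given families have good presentations over some $A_\lambda$. This contradicts badness and proves Theorem 2. ∎

## 6. Affinoid spaces

We return to the field $k$ and take $\Delta=(\Gamma|k^\times|)^{\mathbf Q}$. Pieces of rational coverings are then $\Gamma$-strict rational domains.

### 6.1. Existence

**Lemma 6.1.** *A flat morphism $\mathcal M(B)\to\mathcal M(A)$ of $\Gamma$-strict affinoid spaces defines a flat family.*

*Proof.* Write $B=P/(a)$, where $P=A\{T/r\}$ has radii in $\Gamma$. Extend this presentation to a resolution of $B$ by finite free $P$-modules.

Let $x\in\mathcal M(A)$ and $K=\mathcal H(x)$. Extending the ground field to $K$ gives a resolution of $B\widehat\otimes_kK$ by flat $A\widehat\otimes_kK$-modules. Flatness in the sense of [Du2] is preserved by ground field extension, so $B\widehat\otimes_kK$ is itself flat over $A\widehat\otimes_kK$.

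The resolution therefore stays exact after tensoring along the surjection $A\widehat\otimes_kK\to K$ given by $x$. Exactness in degree one is the required condition on relations. ∎

**Proof of Theorem 1(1) and (2).** Lemma 6.1 and Theorem 2 give $X'$ and good, hence sympathetic, presentations over the pieces $U$.

Given $Z\to U$, apply Proposition 3.2 to $D=\mathcal O(Z)_{\rm red}$ with its spectral norm. Nilpotents do not affect reductions, so
$$\widetilde{Y\times_XZ}=\operatorname{Spec}\widetilde{\mathcal O(Z)}[T]/(\widetilde b).$$
Taking $Z=U$ shows that $\widetilde{Y_U}\to\widetilde U$ is neat. Comparing this case with general $Z$ gives the base change formula. ∎

**Recovering Ducros's theorem.** Apply Theorem 2(3) at a point $x_0\in X$. The pieces that miss the fibre over $x_0$ have compact image avoiding $x_0$. Restrict to a $\Gamma$-strict affinoid neighbourhood of $x_0$ that avoids this image and over which $A'$ (or $A_1$) is étale. Finitely many such neighbourhoods cover $X$.

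The factor $A_2$ is needed only at trivially valued points of characteristic $p$. In that case, raising the defining inequalities of a piece to a power of $p$ shows that it is the preimage of a rational domain of $\mathcal M(A_1)$. This gives [Du, Théorème 3.5].

### 6.2. Sharpness

**Proof of Theorem 1(3).** Suppose $k$ is trivially valued or has residue characteristic $0$. Choose $r\in\Delta$ with $r<1$, and a prime $\ell$ different from the residue characteristic. Let
$$X=\{|t|\le r\},\qquad Y=\{r^2\le|s|^\ell\le r\},\qquad t=s^\ell.$$
This morphism is quasi-étale, hence flat with geometrically reduced fibres.

Suppose a finite étale surjection $X'\to X$ has a finite affinoid covering over which $Y$ has presentations that are sympathetic except possibly for (N2) and (N3). Such presentations are stable under base change, and they compute the reductions of all fibres after any field extension [Du, 3.3].

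Extend scalars to a complete algebraically closed field $L$ with $|L^\times|=\mathbf R_{>0}$. Then $X'_L\to X_L$ has a section. In residue characteristic $0$, this is because tame covers of a disc are trivial [Be2, Theorem 6.3.2]. If $k$ is trivially valued, it is because $\mathcal O(X)=k[[t]]$ is henselian.

So the disc $X_L$ is covered by finitely many affinoid domains carrying such presentations. Each is a finite union of closed discs with finitely many open discs removed. One of them therefore contains an annulus
$$V=\{|c_1|\le|t|\le|c_2|\},\qquad r^2\le|c_1|<|c_2|\le r.$$
Its classical (degree-one) reduction is $\widetilde V=\operatorname{Spec}\widetilde L[u,v]/(uv)$, where $u$ is the class of $t/c_2$.

After rescaling by elements of $L$, the presentation gives a flat affine morphism $W\to\widetilde V$ of finite type whose geometric fibres all consist of $\ell$ reduced points. Such a morphism is finite étale. But its fibre over the generic point of the line $v=0$ is the spectrum of $\widetilde L(u^{1/\ell})$, which is ramified at $u=0$. This is a contradiction. ∎

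### 6.3. The graded formal reduced fibre theorem

For a reduced $\Gamma$-strict affinoid $V$, give $\mathcal O(V)$ its spectral norm and put $\mathfrak V_\varepsilon=\operatorname{Spec}\operatorname{gr}^\varepsilon\mathcal O(V)$. As $\varepsilon\to0$, these schemes form a system of nilpotent thickenings. We call this system, with its grading, the *graded formal model* of $V$. For $\Gamma=\{1\}$ it is $\operatorname{Spf}\mathcal O(V)^\circ$.

Call $W\subset V$ *principal* if $W=\{|h|=\gamma\}$ for some $h\in\mathcal O(V)$ and $\gamma\in\Gamma$ with $|h|_{\rm sp}\le\gamma$. The presentation
$$\mathcal O(W)=\mathcal O(V)\{T/\gamma^{-1}\}/(1-hT)$$
is good, by Proposition 3.1 with $\Lambda$ the polynomial ring $\mathbf Z[h]$ and no relations. By Proposition 3.2, $\mathfrak W_\varepsilon$ is the open subscheme $D(h)$ of $\mathfrak V_\varepsilon$. It follows that a principal domain of $W$ is principal in $V$. Finite intersections of principal domains are also principal.

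A *formal atlas* on a compact $k$-analytic space is a finite covering by $\Gamma$-strict affinoid domains $V_i$ such that each $V_i\cap V_j$ is a finite union of domains principal in both. Every $\Gamma$-strict affinoid space has one. For $\Gamma=\{1\}$, every formal model provides one.

If the space is reduced, glue the $\mathfrak V_{i,\varepsilon}$ along the union of the $\mathfrak W_\varepsilon$, with $W$ principal in both charts. The preceding remarks give the cocycle condition. This defines the graded formal model of the atlas.

**Theorem 3.** *Let $X$ be a reduced $\Gamma$-strict affinoid space, and $Y$ a compact $k$-analytic space with a formal atlas $(V_i)$. Let $Y\to X$ be flat with geometrically reduced fibres. There are a finite surjection $X'\to X$ with $X'$ reduced, and a formal atlas $(U_j)$ of $X'$, such that:*

- *$Y'=Y\times_XX'$ is reduced, and $(V_i\times_XU_j)$ is a formal atlas of it;*
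- *the morphism of models $\mathfrak Y'_\varepsilon\to\mathfrak X'_\varepsilon$ is flat and finitely presented with geometrically reduced fibres, for every $\varepsilon\in(0,1)$.*

*If $k$ is non-trivially valued of positive residue characteristic, $X'\to X$ can be taken finite étale and Galois.*

*Proof.* Apply Theorem 2 simultaneously to the families $V_i\to X$. Replace the resulting cover by its underlying reduced space, which changes nothing in the étale case. Let $U_j$ be the pieces.

For a single datum, the intersection of the $j$-th and $j'$-th pieces is the locus $|f_{j'}/f_j|=\gamma_j/\gamma_{j'}$ in the $j$-th. After taking a power and multiplying by a constant, the right side lies in $\Gamma$. So this locus is principal. Hence $(U_j)$ is a formal atlas, and so is $(V_i\times_XU_j)$.

Apply Proposition 3.2 with $D=\mathcal O(U_j)$ and its spectral norm. It shows that $V_i\times_XU_j$ is reduced, and that on this chart the morphism of models is given by
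$$\operatorname{gr}^\varepsilon D\to(\operatorname{gr}^\varepsilon D)[T]/(b).$$
This map is neat by (G2). ∎

Theorem 3 answers Ducros's question over a reduced affinoid base. Over a non-reduced base, (G2) still provides flat graded formal models on each piece.
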